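\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\eX}{e_{X\setminus D}}
\newcommand{\eC}{e_{C\setminus D}}
\newcommand{\etop}{e_{\mathrm{top}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tC}{\widetilde{C}}

\title{A short proof of the Miyaoka--Sabatino inequality for curves on
open surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a simple normal crossing divisor on a smooth projective surface
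$X$ with $\kappa(X,K_X+D)\ge 0$, and let $C\not\subset D$ be an irreducible
curve with arbitrary singularities. Extending work of Miyaoka, Sabatino
proved a Bogomolov--Miyaoka--Yau inequality for $(X,D+\alpha C)$,
$0\le\alpha\le 1$. We give a short proof of a slightly stronger inequality.
On a log resolution, the pull-back of $\Omega^1_X(\log D)$ and the sheaf of
logarithmic forms differ by a twist and a single elementary transformation.
Performing a fraction of both operations gives a bundle whose Chern classes
are quadratic in $\alpha$ and can be read off from the two endpoints. No
Zariski decomposition and no orbifold Euler number is needed. We also
recover Sabatino's explicit bounds for $(K_X+D)\cdot C$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

By a theorem of Bogomolov \cite{bogomolov}, curves of given geometric genus
on a minimal surface of general type with $c_1^2>c_2$ have bounded canonical
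degree. Explicit bounds were first found under restrictions on the
singularities of the curve, by Lu and Miyaoka \cite{lu-miyaoka} and by Langer
\cite{langer-orbifold}. Miyaoka \cite{miyaoka-orbibundle} removed the
restrictions by means of an inequality depending on a parameter
$\alpha\in[0,1]$, and Sabatino \cite{sabatino} carried both the inequality
and the bounds over to open surfaces. The purpose of this note is to give a
simpler proof of Sabatino's theorem, and hence of Miyaoka's.

We work over $\mathbb{C}$. Throughout, $X$ is a smooth projective surface,
$D$ is a reduced simple normal crossing (snc) divisor on $X$, possibly zero,
and $C\not\subset D$ is an irreducible curve with normalization
$\eta\colon\tC\to C$. We put
\[
  L=K_X+D .
\]
A divisor is $\mathbb{Q}$-effective if a positive multiple of it is linearly
equivalent to an effective divisor. The following terminology is that of
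\cite{sabatino}.

\begin{definition}
We write $\eX=\etop(X\setminus D)$ and
$\eC=\etop\bigl(\tC\setminus\eta^{-1}(D)\bigr)$. The curve $C$ is a
\emph{smooth $D$-rational curve} if $C\cong\mathbb{P}^1$ and $D\cdot C\le 1$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.1]{sabatino}}]\label{thm:main}
Assume that $L$ is $\mathbb{Q}$-effective.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every real $\alpha\in[0,1]$,
\begin{equation}\label{eq:main}
  \frac{\alpha^2}{2}\bigl[C^2+3L\cdot C+3\eC\bigr]
  -2\alpha\Bigl[L\cdot C+\frac32\eC\Bigr]+3\eX-L^2\ge 0 .
\end{equation}
\item If $C$ is not a smooth $D$-rational curve and
$L\cdot C\ge-\frac32\eC$, then
\begin{equation}\label{eq:second}
  2\Bigl[L\cdot C+\frac32\eC\Bigr]^2\le
  \bigl[3\eX-L^2\bigr]\bigl[C^2+3L\cdot C+3\eC\bigr].
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
In the arXiv text of \cite{sabatino} the hypothesis of (ii) is printed with
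$\eX$ in place of $\eC$. This is a misprint: the argument given there and its
application both use $\eC$. The printed version fails for a smooth curve of
genus two in its Jacobian, with $D=0$, where \eqref{eq:second} would read
$18\le0$.
\end{remark}

Our argument gives a little more. If $s$ is the number of singular points of
$C$ lying outside $D$, then under the same assumption on $L$
\begin{equation}\label{eq:strong}
  \alpha^2\bigl[L\cdot C+\eC+s\bigr]
  -2\alpha\Bigl[L\cdot C+\frac32\eC\Bigr]+3\eX-L^2\ge 0
  \qquad(0\le\alpha\le1),
\end{equation}
and \eqref{eq:main} follows from this by the genus formula.

\begin{remark}
For $D=0$, Theorem \ref{thm:main} is
\cite[Theorem 1.3 (i), (ii)]{miyaoka-orbibundle}, and for $\alpha=0$ it is the
logarithmic inequality of Sakai \cite{sakai} and Miyaoka
\cite{miyaoka-maximal}. For $D=0$ and $\alpha=1$, inequality
\eqref{eq:strong} is known in a sharper form, in which only ordinary double
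and triple points are counted \cite[Theorem 1]{lu-miyaoka}. For log canonical
pairs, Langer \cite[Theorem 0.3]{langer-orbifold} has a related inequality in
terms of multiplicities and numbers of branches.
\end{remark}

The proofs in \cite{miyaoka-orbibundle} and \cite{sabatino} are the only ones
we know that allow arbitrary singularities. They start from the orbifold
cotangent bundle of a log resolution and replace it by a ``nef reduction'',
defined through a Zariski decomposition with prescribed support. They then
apply Miyaoka's 1984 inequality for subsheaves of logarithmic forms, including
its correction term from a second Zariski decomposition, and estimate the
contributions of the different kinds of infinitely near points case by case.

We use a different bundle. Let $\pi\colon Y\to X$ be a log resolution of $C+D$
and $\Delta=\pi^{-1}(C\cup D)$. In suitable local frames the inclusion
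\[
  \pi^*\Omega^1_X(\log D)\subset\Omega^1_Y(\log\Delta)
\]
has the diagonal form $\langle u\,w_1,\,ug\,w_2\rangle\subset\langle
w_1,w_2\rangle$. On a covering of $Y$ we take
\[
  \cE_\alpha=\bigl\langle u^{1-\alpha}w_1,\ (ug)^{1-\alpha}w_2\bigr\rangle .
\]
Its second Chern class is a quadratic polynomial in $\alpha$, whose values at
$0$ and $1$ are ordinary Euler numbers. The uncorrected inequality
$c_1^2\le3c_2$ for $\cE_\alpha$ (Theorem \ref{thm:bmy}) then gives
\eqref{eq:strong}. That inequality is the only deep result we quote, and it is
a weaker form of the one quoted in the earlier proofs.

Several ideas come from those proofs. The plan of applying Theorem
\ref{thm:bmy} on a covering to a bundle depending on $\alpha$ is Miyaoka's. So
is the observation that $d\log$ of a boundary equation does not vanish along
the exceptional curves \cite[Lemma 2.3]{miyaoka-orbibundle}. The separation of
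the singular points on and off $D$, and the integers $x_i$ below, are taken
from \cite{sabatino}. The deduction of (ii) from (i), and for the most part that
of the following bounds, also follow these two papers.

\begin{theorem}[{\cite[Theorem 1.2]{sabatino}}]\label{thm:bound}
Assume that $L$ is nef and $\mathbb{Q}$-effective, and put $c=3\eX-L^2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $L^2>0$, $L^2>\eX$ and $C$ is not a smooth $D$-rational curve, then
$L\cdot C\le A\bigl(-\frac12\eC\bigr)+B$, where
\[
  A=\frac{2L^2+\sqrt{2cL^2}}{L^2-\eX},\qquad
  B=\frac{cL^2+2\eX\sqrt{2cL^2}}{2(L^2-\eX)} .
\]
\item Let $C$ be smooth and transversal to $D$. If $C$ is a smooth
$D$-rational curve, then $L\cdot C\le c-3$. Otherwise
\[
  L\cdot C\le-\frac32\eC+\frac{c+\sqrt{c\,(c-2\eC)}}{2} .
\]
\end{enumerate}
\end{theorem}

\section{Preliminaries}

In this section $Y$ is a smooth projective surface and $\Delta$ is an snc
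divisor on $Y$. All the material is standard.

\subsection{Logarithmic forms and Miyaoka's inequality}
The bundle $\Omega^1_Y(\log\Delta)$ has $c_1=K_Y+\Delta$ and
$c_2=\etop(Y\setminus\Delta)$. If $f\colon Z\to Y$ is a surjective morphism of
smooth projective surfaces and $\Delta'\supset f^{-1}(\Delta)$ is an snc
divisor, then pulling back forms gives an inclusion
$f^*\Omega^1_Y(\log\Delta)\subset\Omega^1_Z(\log\Delta')$.

\begin{theorem}[{Miyaoka \cite[Remark 4.18]{miyaoka-maximal}; see also
\cite[Theorem 0.1]{langer-bmy}}]\label{thm:bmy}
If $\cE\subset\Omega^1_Y(\log\Delta)$ is locally free of rank two and
$c_1(\cE)$ is $\mathbb{Q}$-effective, then $c_1^2(\cE)\le3c_2(\cE)$.
\end{theorem}

\subsection{Coverings}
Our coverings need not be finite or Galois.

\begin{lemma}\label{lem:cover}
Let $F,G$ be divisors on $Y$ and $n\ge1$ an integer. There is a surjective
morphism $f\colon Z\to Y$ from a smooth projective surface such that
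$f^{-1}(\Delta)$ is snc and all coefficients of $f^*F$ and $f^*G$ are
divisible by $n$.
\end{lemma}

\begin{proof}
Choose equations for $F$ and $G$ on the members of a finite Zariski open
cover, and adjoin to $\mathbb{C}(Y)$ an $n$-th root of each of them. Normalize
$Y$ in this field and take a log resolution.
\end{proof}

\subsection{Elementary transformations}
Let $H=\sum h_jH_j$ be an effective divisor on $Y$, with $H_j$ prime. For a
line bundle $Q$ on the scheme $H$, put $\deg Q=\sum h_j\deg(Q|_{H_j})$.

\begin{lemma}[{cf.\ \cite[Chapter 2]{friedman}}]\label{lem:elementary}
Let $W$ be a rank two bundle on $Y$ and $\cK$ the kernel of a surjection
$W\to Q$. Then $\cK$ is locally free, and
\[
  c_1(\cK)=c_1(W)-H,\qquad c_2(\cK)=c_2(W)-c_1(W)\cdot H+\deg Q .
\]
\end{lemma}

\begin{proof}
Locally $\cK=\langle w_1,hw_2\rangle$, where $w_1,w_2$ is a suitable frame of
$W$ and $h$ is an equation of $H$. This gives local freeness and $c_1$. The
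sheaf $\cO_H$ has a filtration whose quotients are line bundles on the curves
$H_j$, with $H_j$ occurring $h_j$ times. Hence
$\chi(Q)=\chi(\cO_H)+\deg Q$, and Riemann--Roch gives
$\mathrm{ch}_2(Q)=-\frac12H^2+\deg Q$. Now use
$c_2=\frac12c_1^2-\mathrm{ch}_2$ and the additivity of $\mathrm{ch}_2$.
\end{proof}

\section{Main construction}

\subsection{The log resolution}
Let $S=\{p_1,\dots,p_s\}$ be the set of singular points of $C$ outside $D$.
Starting from $(Y_0,D_0,C_0)=(X,D,C)$, we blow up points $p_i\in Y_{i-1}$ to
obtain surfaces $Y_i$. Let $C_i$ be the strict transform of $C$, and let $D_i$
be the reduced preimage of $D_{i-1}\cup\{p_i\}$, which is snc. The first $s$
centers are the points of $S$. After that we blow up points where $C_i+D_i$ is
not snc, until none is left. These later centers lie on $C_i\cap D_i$, because
$D_i$ is snc and $C_i$ is smooth outside $D_i$ for $i\ge s$.

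Let $\pi\colon Y=Y_N\to X$ be the result. Then $C_N=\tC$, the divisor $D_N$ is
the preimage of $D\cup S$, and $\Delta=\tC+D_N$ is snc. Consider
\[
  V=\pi^*\Omega^1_X(\log D)\ \subset\ W=\Omega^1_Y(\log\Delta),
\]
and let $R\ge0$ be the zero divisor of $\det V\to\det W$, so that
$K_Y+\Delta=\pi^*L+R$.

Let $E_i$ be the \emph{total} transform on $Y$ of the $i$-th exceptional
curve; thus $E_i\cdot E_j=-\delta_{ij}$. Put
$m_i=\operatorname{mult}_{p_i}C_{i-1}$ and
$x_i=2-\operatorname{mult}_{p_i}D_{i-1}$. Then
\begin{equation}\label{eq:x}
  x_i=2\quad\text{for } i\le s,\qquad\quad
  0\le x_i\le1\le m_i\quad\text{for } i>s .
\end{equation}
The divisor $K_{Y_i}+D_i$ is the pull-back of $K_{Y_{i-1}}+D_{i-1}$ plus $x_i$
times the exceptional curve. Therefore
\begin{equation}\label{eq:R}
  R=\tC+\sum_{i=1}^N x_iE_i,\qquad \tC=\pi^*C-\sum_{i=1}^N m_iE_i .
\end{equation}
Finally, put
\[
  F=E_1+\dots+E_s,\qquad G=R-2F .
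\]

\begin{lemma}\label{lem:key}
We have $V(F)\subset W$, the divisor $G$ is effective, and $Q=W/V(F)$ is a
line bundle on $G$.
\end{lemma}

\begin{proof}
Fix $y\in Y$. We show that $V(F)\subset W$ near $y$, and that some local
section of $V(F)$ is nonzero in the fiber of $W$ at $y$.

Suppose that a function $u$ vanishes at $y$ and has no zeros off $\Delta$.
Then $du/u$ is a section of $W$ whose residue along some component of $\Delta$
through $y$ is a positive integer. So $du/u$ is nonzero in the fiber at $y$.
\begin{itemize}
\item If $\pi(y)\in S$, choose coordinates $u,z$ centered at $\pi(y)$ such
that $v=z/u$ is regular at $y$. Then $u$ is an equation of $F$ near $y$, and
$V(F)$ is generated by $du/u$ and $dz/u=v\,du/u+dv$. Both lie in $W$, and we
take $du/u$.
\item If $\pi(y)\in D$, then $F=0$ near $y$. We take $du/u$, where $u$ is an
equation of $D$.
\item Otherwise, near $y$ we have $F=0$, the map $\pi$ is an isomorphism, and
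in suitable coordinates $z_1,z_2$ the divisor $\Delta$ is empty or
$\{z_1=0\}$. We take $dz_2$.
\end{itemize}
Thus the matrix of $V(F)\to W$ at $y$ has a unit entry, and row and column
operations bring it to the form $\operatorname{diag}(1,g)$. Taking
determinants shows that $g$ is an equation of $R-2F$.
\end{proof}

\subsection{The bundle \texorpdfstring{$\cE_\alpha$}{E} and its Chern classes}
Fix $n\ge1$, and let $f\colon Z\to Y$, of degree $d$, be given by Lemma
\ref{lem:cover} for $F$ and $G$. Let
$\alpha\in\{0,\frac1n,\frac2n,\dots,1\}$ and $t=1-\alpha$. Then $tf^*F$ and
$tf^*G$ are integral divisors, and $tf^*G$ is a subscheme of $f^*G$, on which
$f^*Q$ is a line bundle. Define
\[
  \cK_t=\ker\bigl(f^*W\longrightarrow f^*Q|_{tf^*G}\bigr),\qquad
  \cE_\alpha=\cK_t(-tf^*F).
\]
These are rank two bundles, and
\begin{equation}\label{eq:chain}
  f^*V=\cE_0\ \subset\ \cE_\alpha\ \subset\ \cE_1=f^*W\ \subset\
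  \Omega^1_Z\bigl(\log f^{-1}(\Delta)\bigr).
\end{equation}

\begin{lemma}\label{lem:chern}
We have $c_1(\cE_\alpha)=f^*(\pi^*L+\alpha R)$ and
\[
  \frac1d\,c_2(\cE_\alpha)=(1-\alpha)\,c_2(V)+\alpha\,c_2(W)
  -\alpha(1-\alpha)\,F\cdot(R-F).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:elementary}, $c_1(\cK_t)=f^*(c_1(W)-tG)$. By the same lemma
$c_2(\cK_t)$ is an affine function of $t$, since
$\deg(f^*Q|_{tf^*G})=t\deg f^*Q$. Twisting gives
$c_1(\cE_\alpha)=f^*(c_1(W)-tR)$, which is the first formula, and
\[
  \frac1d\,c_2(\cE_\alpha)
  =\frac1d\,c_2(\cK_t)-tF\cdot\bigl(c_1(W)-tG\bigr)+t^2F^2 .
\]
This is a polynomial in $\alpha$ of degree at most two, in which $\alpha^2$
has coefficient $F\cdot(G+F)=F\cdot(R-F)$. By \eqref{eq:chain} its values at
$\alpha=0$ and $\alpha=1$ are $c_2(V)$ and $c_2(W)$. These three data
determine it.
\end{proof}

\subsection{Euler numbers and adjunction}
Put $m=m_1+\dots+m_s$ and $r=\#\,\eta^{-1}(S)$. The number of branches at a
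point is at most the multiplicity, so $r\le m$.

\begin{lemma}\label{lem:numbers}
We have $c_2(V)=\eX$, $\ \pi^*L\cdot R=L\cdot C$, and
\begin{gather*}
  c_2(W)=\eX-\eC+r-s,\qquad F\cdot(R-F)=m-s,\\
  R^2\ge -L\cdot C-\eC+r+2m-4s .
\end{gather*}
\end{lemma}

\begin{proof}
The curve $C\setminus D$ is obtained from its normalization by replacing $r$
points with $s$ points, so its Euler number is $\eC-r+s$. As $\pi$ is
birational and $Y\setminus\Delta\cong X\setminus(C\cup D)$, we get the values
of $c_2(V)$ and $c_2(W)$. From \eqref{eq:x} and \eqref{eq:R} we get
$\pi^*L\cdot R=L\cdot C$, $F\cdot R=m-2s$ and $F^2=-s$.

The curve $\tC$ meets $D_N$ transversally at the points of
$\eta^{-1}(D\cup S)$. So by adjunction
\[
  R\cdot\tC=(K_Y+\tC+D_N)\cdot\tC-L\cdot C=-\eC+r-L\cdot C .
\]
By \eqref{eq:R} and \eqref{eq:x},
\[
  R\cdot(R-\tC)=\sum_{i=1}^Nx_i(m_i-x_i)\ge\sum_{i=1}^s2(m_i-2)=2m-4s .
\]
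Adding these two lines gives the bound for $R^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of \eqref{eq:strong} and of \textup{(i)}]
By continuity we may assume that $\alpha$ is rational; let $n$ be its
denominator. Lemmas \ref{lem:chern} and \ref{lem:numbers} give
\begin{align*}
  \frac1d\,c_2(\cE_\alpha)&=\eX-\alpha\,\eC-\alpha(m-r)+\alpha^2(m-s),\\
  \frac1d\,c_1^2(\cE_\alpha)&\ge L^2+2\alpha\,L\cdot C
     -\alpha^2\bigl(L\cdot C+\eC-r-2m+4s\bigr).
\end{align*}
The class $c_1(\cE_\alpha)=f^*(\pi^*L+\alpha R)$ is $\mathbb{Q}$-effective,
because $L$ is and $R\ge0$. By \eqref{eq:chain}, Theorem \ref{thm:bmy} applies
to $\cE_\alpha$, and it yields
\[
  \alpha^2\bigl[L\cdot C+\eC+s\bigr]
  -2\alpha\Bigl[L\cdot C+\frac32\eC\Bigr]+3\eX-L^2
  \ \ge\ \alpha(3-\alpha)(m-r)\ \ge\ 0 .
\]
This proves \eqref{eq:strong}. Each singular point of $C$ contributes at least
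$1$ to $p_a(C)-g(\tC)$, so
\[
  C^2+L\cdot C+\eC
  =2\bigl(p_a(C)-g(\tC)\bigr)+\bigl(D\cdot C-\#\,\eta^{-1}(D)\bigr)\ge2s .
\]
Equivalently, $L\cdot C+\eC+s\le\frac12\bigl[C^2+3L\cdot C+3\eC\bigr]$. Hence
\eqref{eq:strong} implies \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Write \eqref{eq:main} as $\frac12a\alpha^2-2b\alpha+c\ge0$. We must show that
$2b^2\le ac$. By hypothesis $b\ge0$. Since $C$ is not a smooth $D$-rational
curve,
\[
  a-2b=C^2+L\cdot C=2p_a(C)-2+D\cdot C\ge0 .
\]
If $a=0$, then $b=0$ and there is nothing to prove. Otherwise take
$\alpha=2b/a\in[0,1]$.
\end{proof}

\section{Proof of Theorem \ref{thm:bound}}

Put $k=L^2$, $e=\eX$, $\ell=L\cdot C$ and $h=-\frac12\eC$. Then $\ell\ge0$,
and $2h$ is an integer with $2h\ge-2$. Also $c=3e-k\ge0$, by \eqref{eq:main}
at $\alpha=0$.

\begin{proof}[Proof of \textup{(i)}]
From $3e\ge k>0$ and $k>e$ we get $e\ge1$, $A\ge3$ and $B\ge0$. If $\ell<3h$,
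then $h>0$ and the bound is clear. So let $\ell\ge3h$. Inserting the Hodge
index inequality $kC^2\le\ell^2$ into \eqref{eq:second} gives
$2k(\ell-3h)^2\le c(\ell^2+3k\ell-6kh)$, that is,
\begin{equation}\label{eq:quadratic}
  (k-e)\,\ell^2-k(4h+c)\,\ell+2kh(3h+c)\le0 .
\end{equation}
We claim that $h\ge-e/2$. The only other possibility is $e=1$ and $h=-1$. In
that case $k\ge2$ and $c\le1$, so all three coefficients in
\eqref{eq:quadratic} are positive, which contradicts $\ell\ge0$.

It follows that $kc=k(3e-k)\le\frac94e^2\le8e(h+e)$. The discriminant of
\eqref{eq:quadratic} is $kc\,(8h^2+8eh+kc)$, and so it is at most
$8kc\,(h+e)^2$. Therefore
\[
  \ell\le\frac{k(4h+c)+2\sqrt{2kc}\,(h+e)}{2(k-e)}=Ah+B .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Here $C+D$ is snc and $C^2+\ell=-\eC=2h$.

Suppose that $C$ is not a smooth $D$-rational curve, so that $h\ge0$. We may
assume that $b=\ell-3h\ge0$. Then \eqref{eq:second} reads $b^2\le c(b+h)$.
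Hence $2b\le c+\sqrt{c(c+4h)}$, which is the stated bound.

Suppose now that $C$ is a smooth $D$-rational curve, so that $\eC\ge1$. Let
$\varepsilon=1/n$ with $n\ge2$. By Lemma \ref{lem:cover}, choose
$f\colon Z\to X$ such that $\varepsilon f^*C$ is integral and
$f^{-1}(C\cup D)$ is snc. The bundle
$f^*\Omega^1_X(\log(C+D))\otimes\cO_Z(-\varepsilon f^*C)$ has
$\mathbb{Q}$-effective first Chern class $f^*(L+(1-2\varepsilon)C)$. Theorem
\ref{thm:bmy} for this bundle says that
\[
  c-\ell-2\eC\ \ge\ \varepsilon\,\eC+\varepsilon^2C^2 .
\]
The right side is positive for large $n$, and the left side is an integer.
Thus $\ell\le c-2\eC-1\le c-3$.
\end{proof}

\end{document}
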